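\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of Liouville theorems for 2D MHD]{A short proof of Liouville-type theorems for the 2D stationary MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Liouville theorem; stationary magneto-hydrodynamics; stream function}

\begin{document}

\begin{abstract}
We give a short proof of the Liouville-type theorems of De Nitti, Hounkpe and Schulz for planar stationary magneto-hydrodynamic flows with finite Dirichlet integral. The main step is to test the vorticity equation with a bounded function of the stream function of the velocity, so that the pressure never appears. The argument also weakens the hypotheses: if the velocity lies in $L_4$ or in $BMO^{-1}$, no further condition on the magnetic field is needed.
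\end{abstract}

\maketitle

\section{Introduction}

\subsection{Liouville-type results for planar flows}
This note concerns the stationary \emph{magneto-hydrodynamic (MHD)} system
\begin{equation}\label{eq:mhd}
\left\{
\begin{gathered}
-\Delta u+u\cdot\nabla u+\nabla\pi=b\cdot\nabla b,\quad \dvg u=0,\\
-\Delta b+u\cdot\nabla b-b\cdot\nabla u=0,
\end{gathered}
\right.\qquad\text{in }\R^2,
\end{equation}
for the velocity $u$, the magnetic field $b$ and the pressure $\pi$ of a conducting fluid. The Liouville problem asks whether $u$ and $b$ must be constant when
\begin{equation}\label{eq:D}
\int_{\R^2}\left(|\nabla u|^2+|\nabla b|^2\right)\dd x<\infty.
\end{equation}

For the Navier--Stokes system, that is, for $b\equiv0$, Gilbarg and Weinberger \cite{GW} showed that the answer is yes; bounded solutions were treated in \cite{KNSS}. Both proofs use the maximum principle for the vorticity, which the Lorentz force destroys. Wang and Wang \cite{WW} obtained a Liouville theorem for \eqref{eq:mhd} under \eqref{eq:D} when $b$ is small in $L_1$, and another one for $u,b\in L_p$ with $2<p\le6$. For the three-dimensional problem, see \cite{CW,Schulz}.

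The closest work to ours is that of De Nitti, Hounkpe and Schulz \cite{DHS}, who do not assume $\dvg b=0$. Their main result \cite[Theorem 2.1]{DHS} states that a weak solution satisfying \eqref{eq:D} is constant in each of the following cases:
\begin{enumerate}
\item[(a)] $b\in L_2$;
\item[(b)] $u\in L_p$ and $b\in L_q$, where $p,q\in\,]2,\infty[$ and $\frac1p+\frac2{\max(p,q)}\ge\frac12$;
\item[(c)] $u\in L_p$ and $b\in L_q$, where $p\in[1,2[$ and $\frac1p+\frac1q=1$.
\end{enumerate}
Their proof has four parts. Case (a) follows from a maximum principle for the stream function of $b$. Case (b) requires identifying the pressure and bounding it by Calder\'on--Zygmund theory. Case (c) with $p>1$ uses the div-curl lemma and Hardy space duality. The endpoint $p=1$ needs a Wente-type construction and a second pressure estimate. A further argument gives \cite[Theorem 2.2]{DHS}, which concerns $u\in BMO^{-1}$.

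We replace the last three parts by one integration by parts, followed by H\"older's inequality. Write $u=\nabla^\perp\phi$ and test the vorticity equation with $T\arctan(\phi/T)$ times a cut-off at radius $R$. The convective term leaves only a contribution from the cut-off, and the Lorentz term has a good sign. There are two errors, one of order $1/T$ and one of order $T$, and both are small if $T$ is a large multiple of a suitable power of $R$.

Several ingredients are borrowed. From \cite{DHS} we take the idea of deducing $\dvg b=0$ from the system, the drift-diffusion equation for the magnetic stream function with the resulting sign of the Lorentz term, and the strategy for case (a). We reprove all of these, in shorter form. Testing a drift-diffusion equation with a nonlinear function of its solution is a device used in \cite{GW}. De Nitti, Niebel and Yang \cite{DNY} truncate a decaying stream function to remove the pressure and the convection from the hypodissipative Navier--Stokes system. The point added here is that such a truncation preserves the sign of the Lorentz term, and that it applies to unbounded stream functions once its height is tied to the radius.

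\subsection{Preliminaries and notation}
We write $\nabla^\perp=(\partial_2,-\partial_1)$ and $\curl v=\partial_1v_2-\partial_2v_1$. The vorticity and the current are
\[
w:=\curl u,\qquad j:=\curl b.
\]
Function spaces are over $\R^2$ unless a domain is shown. A vector field is in $BMO^{-1}$ if it is the divergence of a matrix field with entries in $BMO$. The letter $C$ denotes constants that may depend on the functions and exponents under discussion, but never on the parameters $R$, $T$, $K$.

Let $B(R)$ be the disc of radius $R$ centred at the origin, and let $A(R):=B(2R)\setminus B(R)$. We always take $R\ge2$. Fix $\eta\in C_0^\infty(B(2))$ with $0\le\eta\le1$ and $\eta=1$ on $B(1)$, and put $\eta_R(x):=\eta(x/R)$. The derivatives of $\eta_R$ vanish outside $A(R)$, and $|\nabla\eta_R|\le C/R$, $|\Delta\eta_R|\le C/R^2$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|v\|_{L_2(A(R))}\le CR^{1-2/s}\|v\|_{L_s},\qquad 2\le s\le\infty.
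\end{equation}

Apart from local regularity, the proof of Theorem \ref{thm:main} quotes two classical facts. The first is the weak maximum principle \cite[Theorem 3.1]{GT}: if $u$ and $\psi$ are smooth and $\Delta\psi=u\cdot\nabla\psi$, then the extrema of $\psi$ over a closed disc are attained on its boundary. The second is the Gagliardo--Nirenberg inequality \cite{Nir}: if $v\in L_p$ with $1\le p\le4$ and $\nabla v\in L_2$, then
\begin{equation}\label{eq:GN}
\|v\|_{L_4}\le C\|v\|_{L_p}^{p/4}\|\nabla v\|_{L_2}^{1-p/4}.
\end{equation}

\subsection{Outline of the paper}
Section \ref{sec:main} contains the statements and compares them with those of \cite{DHS}, whose numbering we quote from the arXiv version. The stream functions are introduced in Section \ref{sec:stream}, and the theorems are proved in Section \ref{sec:proof}. Appendix \ref{sec:app} contains two elementary estimates that do not involve the equations.

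\section{Main results}\label{sec:main}

\begin{definition}[Weak solutions]
A pair $u,b\in H^1_{loc}(\R^2;\R^2)$ is a weak solution of \eqref{eq:mhd} if $\dvg u=0$, the momentum equation holds when tested with divergence-free fields in $C_0^\infty$, and the equation for $b$ holds in the sense of distributions.
\end{definition}

\begin{remark}[On the notion of solution]
Weak solutions are smooth. Indeed, the nonlinear terms belong to $L_{s,loc}$ for every $s<2$, and the usual bootstrap with interior estimates for the Stokes and Poisson equations applies (see \cite[Chapters IV and IX]{Galdi}).

In \cite[Definition 2.1]{DHS}, divergence-free test fields are written for both equations. However, the proofs there take the divergence of the equation for $b$, and so use the notion above. This reading is necessary: otherwise $u=0$, $b=\nabla h$ would be a solution for every $h\in C_0^\infty$.
\end{remark}

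\begin{theorem}\label{thm:main}
A weak solution $(u,b)$ of \eqref{eq:mhd} satisfying \eqref{eq:D} is constant in each of the following cases:
\begin{enumerate}
\item $b\in L_2$;
\item $u\in L_p$ for some $p\in[1,4]$;
\item $u\in L_p$ and $b\in L_q$, where $p\in\,]4,6]$, $q\in[2,\infty]$ and $\frac2p+\frac1q\ge\frac12$.
\end{enumerate}
\end{theorem}

\begin{remark}[Theorem \ref{thm:main} contains cases (a)--(c)]
Case (a) is (1). Case (c), and case (b) with $p\le4$, fall under (2). In case (b) with $p>4$, set $r=\max(p,q)$. Then
\[
\frac3p\ge\frac1p+\frac2r\ge\frac12
\qquad\text{and}\qquad
\frac2p+\frac1q\ge\frac2p+\frac1r\ge\frac1p+\frac2r\ge\frac12,
\]
so (3) holds. The new range is strictly larger. For example, when $p=5$, condition (b) requires $q\le20/3$, whereas (3) allows $q\le10$.
\end{remark}

The second theorem is a consequence of case (2).

\begin{theorem}\label{thm:main2}
Let $(u,b)$ be a weak solution of \eqref{eq:mhd} satisfying \eqref{eq:D}, with $u\in BMO^{-1}$. Then $u\equiv0$ and $b$ is constant. In particular, $b\equiv0$ if $b\in BMO^{-1}$ or if $b\in L_q$ for some $q<\infty$.
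\end{theorem}

\begin{remark}
This removes the hypotheses on $b$ from \cite[Theorem 2.2]{DHS}, and answers one of the questions in \cite[Section 5]{DHS}. For $b\in L_\infty$ one can only conclude that $b$ is constant, as the solution $u=0$, $b=(1,0)$ shows.
\end{remark}

\section{Properties of the stream functions}\label{sec:stream}

Throughout this section, $(u,b)$ is a weak solution of \eqref{eq:mhd} satisfying \eqref{eq:D}.

\begin{proposition}[Existence of the stream functions]\label{prop:stream}
We have $\dvg b=0$. Hence there are smooth functions $\phi,\psi$ with
\[
u=\nabla^\perp\phi,\qquad b=\nabla^\perp\psi,\qquad w=-\Delta\phi,\qquad j=-\Delta\psi.
\]
\end{proposition}

The proof rests on the following lemma, which we shall also apply to the vorticity.

\begin{lemma}[Square-integrable solutions of the drift-diffusion equation]\label{lm:drift}
If $f\in L_2$ is smooth and $\Delta f=u\cdot\nabla f$, then $f\equiv0$.
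\end{lemma}

\begin{proof}
Let $F(t):=\sqrt{1+t^2}-1$, so that $0\le F(t)\le|t|$ and $F''>0$. Since $\dvg u=0$, the chain rule gives $F''(f)|\nabla f|^2=\Delta F(f)-\dvg(F(f)u)$. Multiplying by $\eta_R$ and integrating, we find
\[
\int_{B(R)}F''(f)|\nabla f|^2\dd x\le\int_{\R^2}F(f)\,(\Delta\eta_R+u\cdot\nabla\eta_R)\dd x\le\frac CR\int_{A(R)}|f|(1+|u|)\dd x.
\]
By Lemma \ref{lm:growth}, the right-hand side tends to zero along a sequence $R\to\infty$. Thus $f$ is constant, and it vanishes because it lies in $L_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stream}]
The divergence of the equation for $b$ reads $\Delta(\dvg b)=u\cdot\nabla(\dvg b)$, and $\dvg b\in L_2$. Lemma \ref{lm:drift} gives $\dvg b=0$. Smooth divergence-free fields on $\R^2$ have smooth stream functions.
\end{proof}

Both fields being divergence free, the curl of the momentum equation is
\begin{equation}\label{eq:vort}
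-\Delta w+\dvg(wu-jb)=0.
\end{equation}
The equation for $b$ can be integrated once, as follows.

\begin{proposition}[The equation for $\psi$]\label{prop:ohm}
If $u$ or $b$ belongs to $L_s$ for some $s\in[2,\infty[$, then
\begin{equation}\label{eq:ohm}
\Delta\psi=u\cdot\nabla\psi,\qquad\text{or equivalently}\qquad j=b\cdot\nabla\phi.
\end{equation}
\end{proposition}

\begin{proof}
We have $u\cdot\nabla b-b\cdot\nabla u=\nabla^\perp(u\cdot\nabla\psi)$ and $-\Delta b=\nabla^\perp j$. Therefore $j+u\cdot\nabla\psi$ equals a constant $c_0$. Integrate this identity over $A(R)$, and use \eqref{eq:holder} for the field in $L_s$ and Lemma \ref{lm:growth} for the other one:
\[
|c_0|R^2\le CR\|j\|_{L_2}+\|u\|_{L_2(A(R))}\|b\|_{L_2(A(R))}\le CR+CR^{2-2/s}\sqrt{\log R}.
\]
Hence $c_0=0$. The two forms of \eqref{eq:ohm} agree because $u\cdot\nabla\psi=-b\cdot\nabla\phi$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

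\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that $w=j=0$. Indeed, $\phi$ and $\psi$ are then harmonic, so $\nabla u$ and $\nabla b$ are harmonic and square integrable, and they vanish by the mean value property. In case (2) we may assume $p=4$, by \eqref{eq:GN}. Thus \eqref{eq:ohm} holds in all three cases. Step 1 treats case (1), and Steps 2 and 3 treat cases (2) and (3) together.

\medskip
\noindent\textbf{Step 1 (The case $b\in L_2$).}
By \eqref{eq:ohm} and the maximum principle, for $R<r<2R$ we have
\[
\osc_{B(R)}\psi\le\osc_{\partial B(r)}\psi\le\int_{\partial B(r)}|b|\dd\sigma.
\]
Averaging over $r$ gives $\osc_{B(R)}\psi\le R^{-1}\int_{A(R)}|b|\dd x\le C\|b\|_{L_2(A(R))}$, which tends to zero as $R\to\infty$. Hence $b\equiv0$. Now \eqref{eq:vort} becomes $\Delta w=u\cdot\nabla w$, and Lemma \ref{lm:drift} yields $w\equiv0$.

\medskip
\noindent\textbf{Step 2 (The truncated energy estimate).}
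For $T\ge1$, let $G(t):=T\arctan(t/T)$. Then
\begin{equation}\label{eq:G}
|G|\le2T,\qquad\frac1{1+t^2}\le G'(t)\le1,\qquad|G''|\le\frac1T.
\end{equation}
Below, $G$ and its derivatives are evaluated at $\phi$. Since $\Delta\phi=-w$, $|\nabla\phi|=|u|$, $u\cdot\nabla\phi=0$ and $b\cdot\nabla\phi=j$, we have
\[
\Delta\big(G(\phi)\big)=-G'w+G''|u|^2,\qquad(wu-jb)\cdot\nabla\big(G(\phi)\big)=-G'j^2.
\]
Testing \eqref{eq:vort} with $\zeta:=\eta_RG(\phi)$ gives $\int_{\R^2}\big(w\Delta\zeta+(wu-jb)\cdot\nabla\zeta\big)\dd x=0$, that is,
\begin{equation}\label{eq:identity}
\begin{split}
\int_{\R^2}\eta_RG'(w^2+j^2)\dd x={}&\int_{\R^2}\eta_RG''w|u|^2\dd x\\
&+\int_{A(R)}\Big(2G'w\nabla\phi\cdot\nabla\eta_R+Gw\Delta\eta_R+G(wu-jb)\cdot\nabla\eta_R\Big)\dd x.
\end{split}
\end{equation}
By \eqref{eq:G} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{eq:key}
\int_{B(R)}\frac{w^2+j^2}{1+\phi^2}\dd x\le\frac1T\|w\|_{L_2}\|u\|^2_{L_4(B(2R))}+CT\,E(R),
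\end{equation}
where
\[
E(R):=\frac1R\int_{A(R)}(|w|+|j|)\Big(\frac1R+|u|+|b|\Big)\dd x.
\]

\medskip
\noindent\textbf{Step 3 (The choice of $T$).}
Set $\alpha:=1-4/p\in[0,1/3]$. We claim that
\begin{equation}\label{eq:alpha}
\|u\|^2_{L_4(B(2R))}\le CR^\alpha\qquad\text{and}\qquad\liminf_{R\to\infty}R^\alpha E(R)=0.
\end{equation}
The first statement is H\"older's inequality. In case (2) we have $\alpha=0$, and the second statement follows from Lemma \ref{lm:growth} with $v=(u,b)$ and $h=|w|+|j|$. In case (3), the hypotheses on $p$ and $q$ say that $\alpha\le2/p$ and $\alpha\le2/q$. So \eqref{eq:holder} gives
\[
E(R)\le C\big\||w|+|j|\big\|_{L_2(A(R))}\big(R^{-1}+R^{-2/p}+R^{-2/q}\big)=o(R^{-\alpha}),
\]
which proves the claim.

Now take $T=KR^\alpha$ in \eqref{eq:key}, with $K\ge1$ fixed. The right-hand side is at most $C/K+CKR^\alpha E(R)$. Letting $R\to\infty$ along a sequence provided by \eqref{eq:alpha}, we obtain
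\[
\int_{\R^2}\frac{w^2+j^2}{1+\phi^2}\dd x\le\frac CK.
\]
Since $K$ is arbitrary, $w=j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Lemma \ref{lm:bmo} gives $u\in L_4$. By Theorem \ref{thm:main}, both fields are constant, and so $u\equiv0$. If $b\in L_q$ with $q<\infty$, then $b\equiv0$ as well. If $b\in BMO^{-1}$, then $b\in L_4$ by Lemma \ref{lm:bmo}, and the same conclusion follows.
\end{proof}

\section{Concluding remarks}
Steps 2 and 3 use the integrability assumptions only through \eqref{eq:ohm} and \eqref{eq:alpha}. They therefore apply to any solution satisfying \eqref{eq:D} that has these two properties for some $\alpha\ge0$. We do not settle the other two questions of \cite[Section 5]{DHS}, namely whether \eqref{eq:D} suffices by itself, or together with $b\in BMO^{-1}$. In those settings we lack the control on $\|u\|_{L_4(B(2R))}$ that is needed in \eqref{eq:key}.

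\appendix
\section{Technical lemmas}\label{sec:app}

The growth bound in the first lemma is classical; compare \cite[Lemma 2.1]{GW}.

\begin{lemma}[Growth on annuli]\label{lm:growth}
Let $v\in C^1(\R^2;\R^m)$ with $\nabla v\in L_2$, and let $h\in L_2$. Then
\[
\|v\|_{L_2(A(R))}\le CR\sqrt{\log R}\quad\text{for }R\ge2,\qquad\text{and}\qquad\liminf_{R\to\infty}\frac1R\int_{A(R)}|h|(1+|v|)\dd x=0.
\]
\end{lemma}

\begin{proof}
In polar coordinates, the Cauchy--Schwarz inequality gives, for $r\ge1$,
\[
|v(r,\theta)|^2\le2|v(1,\theta)|^2+2\log r\int_1^r|\partial_sv(s,\theta)|^2s\dd s.
\]
Hence $\int_0^{2\pi}|v(r,\theta)|^2\dd\theta\le C(1+\log r)$. Integrating against $r\dd r$ over $]R,2R[$ proves the first statement. Consequently, for $R=2^k$, the quantity in the second statement is at most $C\sqrt k\,a_k$, where $a_k:=\|h\|_{L_2(A(2^k))}$. Since $\sum a_k^2<\infty$ while $\sum1/k=\infty$, we have $\liminf_{k\to\infty}ka_k^2=0$.
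\end{proof}

The second lemma is needed only for Theorem \ref{thm:main2}. It is a known refined Sobolev embedding (see \cite{GMO,MR}), and we prove it by Hedberg's method \cite{Hed}.

\begin{lemma}\label{lm:bmo}
If $v\in BMO^{-1}$ is smooth and $\nabla v\in L_2$, then $v\in L_4$.
\end{lemma}

\begin{proof}
Write $v=\dvg\Phi$ with $\Phi\in BMO$. Let $\rho\in C_0^\infty(B(1))$ be non-negative with integral one, and put $\rho_t(x):=t^{-2}\rho(x/t)$. Move the divergence onto $\rho_t$ and subtract from $\Phi$ its mean over the disc of radius $t$ centred at $x$. This gives $|\rho_t*v(x)|\le C/t$. If $M$ denotes the Hardy--Littlewood maximal function of $|\nabla v|$, then also
\[
|v(x)-\rho_t*v(x)|\le t\int_0^1(\rho_{st}*|\nabla v|)(x)\dd s\le CtM(x).
\]
Adding the two bounds and optimising in $t>0$, we get $|v|^2\le CM$. The maximal operator is bounded on $L_2$ \cite[Chapter I]{Stein}, so $v\in L_4$.
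\end{proof}

\end{document}
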